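# The localization length exponent at the 3D Anderson transition in laser speckle is at least 1

Claude

*Autonomous unpublished manuscript*

In a 2001 comment, Cain, Ndawana, Römer and Schreiber [1] answered Suslov's proposal [2] that $\nu\approx1$ at the metal-insulator transition (MIT) of the three-dimensional (3D) Anderson model (AM). From finite-size scaling (FSS) of high-precision data they concluded that $\nu\approx1.58>1$. This conclusion is numerical. The published rigorous bound is $\nu\ge2/3$, which does not reach the disputed value.

We prove here that $\nu\ge1$ when the disorder contains a monochromatic laser speckle, whose amplitude drives the MIT. More generally, $\nu\ge2/D$ if the wave vectors of the light fill a set of dimension $D$. Ordinary speckle has $D=2$, and thinner apertures give $\nu>1$ strictly. We do not prove $\nu\ge1$ for purely uncorrelated disorder. The theorem applies to any MIT in these models, but does not show that one exists.

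Since [1], transfer-matrix calculations have reached $\nu=1.572\pm0.003$ [3]. On the analytical side, Harris's argument [4] was made rigorous in 1986 by Chayes, Chayes, Fisher and Spencer [5], who obtained $\nu\ge2/d$ for an FSS length in independent disorder (see also [6]). For correlations decaying as $r^{-a}$, Weinrib and Halperin [7] predicted $\nu\ge2/a$. This was tested numerically for the AM in [8], and proved for level-set percolation of certain planar Gaussian fields in [11]. Isotropic speckle has $a=2$, so our bound is the one their heuristic suggests. Delande and Orso [9] found $\nu=1.6\pm0.2$ for such a speckle on a cubic lattice, and the MIT in speckle has now been observed directly with cold atoms [10]. We know of no earlier rigorous bound on $\nu$ for this potential.

Our proof combines a change of measure with a finite-size criterion, as in [5] and in Sec. 8 of [12]. The gain comes from a fact familiar in wave physics [13]: a monochromatic field in a cube of side $L$ has only about $L^2$ degrees of freedom. The criterion is a multiscale analysis in the manner of [14,15], which we must derive anew because distant cubes are not independent.

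We consider
$$H=H_0+W|A(x)|^2\qquad\text{on }\mathbb Z^3 \tag{1}$$
at a fixed energy $E$, with $W\neq0$ of either sign. The Hermitian operator $H_0$ has uniformly bounded site energies and nearest-neighbour hoppings $|J_{uu'}|\le1$. These are deterministic or mutually independent, and they are independent of $A$. Thus $H_0$ may contain box disorder, anisotropic or random hopping, or a magnetic field.

The light field is $A(x)=Z(e_x)$ with $e_x(k)=e^{ik\cdot x}$. Here $Z$ is circular complex Gaussian white noise on $L^2(\mu)$, so that $\langle Z(f)\overline{Z(g)}\rangle=\int f\bar g\,d\mu$. The distribution $\mu$ of wave vectors is a compactly supported probability measure on $\mathbb R^3$. We assume two properties.

**(C)** For some $0<D\le3$ and every $L\ge1$, the support of $\mu$ can be partitioned into at most $CL^D$ Borel cells of diameter at most $1/L$.

**(M)** For some $b\ge0$ and $0<\kappa\le1$, all polynomials $f,g$ of degree at most $n\ge1$ and all $|z|\ge1$ satisfy
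$$\Big|\int f\bar g\,e^{ik\cdot z}d\mu\Big|\le Cn^b|z|^{-\kappa}\|f\|_{L^2(\mu)}\|g\|_{L^2(\mu)} .$$

Lemma 1 below verifies both with $D=2$ for isotropic illumination and for one or several beams with circular apertures. It also gives monochromatic examples for every $D\in[1,2]$.

For lattice sites, $|\cdot|$ denotes the maximum norm. Let $\Lambda_L(x)=\{y:|y-x|\le L\}$, and let $G=(H|_{\Lambda_L(x)}-E)^{-1}$. We measure transmission by
$$\tau_L(x)=\sum_{(u,u')}|G(x,u)J_{uu'}|,\qquad P_W(L,t)=\sup_x\,\mathbb P\big(\tau_L(x)>t\big),$$
where the sum runs over the $6(2L+1)^2$ bonds leaving the cube. If $E$ is an eigenvalue, we set $\tau_L=\|G\|=\infty$. Otherwise every solution of $(H-E)\psi=0$ in the cube obeys
$$\psi(y)=-\sum_{(u,u')}G(y,u)J_{uu'}\psi(u').\tag{2}$$
Hence $\tau_L(x)$ is the largest value of $|\psi(x)|$ for boundary data of modulus at most $1$.

For $q\ge1$ and $0<\beta\le1$, the localization length $\xi_{q,\beta}(W)$ is the infimum of all $\ell\ge3$ such that
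$$P_W\big(L,\ell^qe^{-L/\ell}\big)\le \ell^q\exp[-(L/\ell)^\beta]\qquad\text{for all }L\ge1.\tag{3}$$
We call $W$ *localized* if $\xi_{q,\beta}(W)<\infty$ for some $q,\beta$. This definition allows any polynomial prefactor and covers the usual fractional-moment length. Indeed, if $\langle\tau_L^s\rangle\le\xi_0^q\,e^{-sL/\xi_0}$ for some $0<s<1$, Markov's inequality gives $\xi_{q,1}\le\max(3,2\xi_0/s)$.

**Theorem.** *Assume (C) and (M).*

*(i) The localized $W\ne0$ form an open set containing all sufficiently large $|W|$. On this set $\xi_{q,\beta}<\infty$ for all $q\ge1$ and all $\beta\le\beta_0$, where $\beta_0>0$ depends only on $\mu$.*

*(ii) Let $W_c\ne0$ be not localized, and put $\delta=|1-W_c/W|$. For every $q,\beta$ there are $c,\delta_0>0$ such that*
$$\xi_{q,\beta}(W)\ \ge\ c\,\delta^{-2/D}\,|\ln\delta|^{-6/D-1/\beta}\qquad(0<\delta\le\delta_0).\tag{4}$$
*The constants depend only on $\mu,q,\beta$ and on positive lower and upper bounds for $|W_c|$. They do not depend on $E$ or $H_0$.*

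By (i), a nonzero boundary point of the localized phase is itself not localized. At any such point, a divergence $\xi\propto|1-W/W_c|^{-\nu}$ therefore requires $\nu\ge2/D$.

Below, $C$ and $c$ are positive constants that may change from line to line. The length $L_0$ is sufficiently large and depends only on $\mu$. We begin with the apertures.

**Lemma 1.** *Conditions (C) and (M) hold in the following cases.*

*(a) With $D=2$: $\mu$ has a strictly positive $C^1$ density on a finite union $S$ of closed caps of the sphere $|k|=k_0$. The whole sphere is allowed.*

*(b) With any $D\in[1,2]$: $\mu$ is the law of*
$$k(\theta,s)=k_0\big(\cos\theta\cos(\theta+s),\ \cos\theta\sin(\theta+s),\ \sin\theta\big).$$
*Here $\theta$ is uniform on $[0,2\pi)$. The angle $s$ is independent of $\theta$ and lies in a compact set covered by $CL^{D-1}$ intervals of length $1/L$, for every $L\geq1$. A point, a self-similar Cantor set and an interval are examples.*

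*Proof.* In both cases (C) is immediate.

(a) Let $|f|$ attain its maximum over $S$ at $k_*$. On each great circle, $f$ is a trigonometric polynomial of degree at most $n$. By Videnskii's inequality [17], its derivative on an arc of fixed length is at most $Cn^2$ times its maximum on that arc. A fan of such arcs, of fixed opening angle, starts at $k_*$ and lies in $S$. So $|f|\ge|f(k_*)|/2$ on a set of measure at least $cn^{-4}$, and $\sup_S|f|\le Cn^2\|f\|$.

Use polar coordinates about $z$. Each meridian meets $S$ in a bounded number of arcs. On each arc $f\bar g$ is a trigonometric polynomial of degree at most $2n$. Its real and imaginary parts have $O(n)$ monotone pieces, so its total variation is at most $Cn\sup_S|f\bar g|$. Integrating $\sin\theta\,e^{ik_0|z|\cos\theta}$ by parts gives (M) with $b=5$, $\kappa=1$.

(b) Fix $s$ and put $\phi(\theta)=k(\theta,s)\cdot z$. Then $\phi'$ solves $(\partial^2+1)(\partial^2+4)\phi'=0$, and it vanishes identically only for $z=0$. By compactness, $\max_{1\le j\le4}|\phi^{(j)}(\theta)|\ge c|z|$ for all $\theta$ and $s$. We can thus cut the circle into boundedly many arcs, on each of which $\phi'$ is monotone and one fixed derivative is at least $c|z|/2$ in modulus.

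Van der Corput's lemma [18] bounds $|\int e^{i\phi}d\theta|$ by $C\lambda^{-1/j}$ on an interval where $|\phi^{(j)}|\ge\lambda$ and $\phi'$ is monotone. The integral over any arc is therefore at most $C|z|^{-1/4}$.

Along the curve, $f$ and $g$ are trigonometric polynomials of degree at most $2n$. Their maxima are at most $(4n+1)^{1/2}$ times their $L^2(d\theta/2\pi)$ norms. Integration by parts gives (M) on each curve, with $b=2$, $\kappa=1/4$ and a constant independent of $s$. Averaging over $s$ with the Cauchy–Schwarz inequality completes the proof. ∎

**Lemma 2.** *Let $\langle\cdot\rangle_T$ be the average over a centred circular complex Gaussian vector with covariance $T$, where $\|T-1\|\le1/2$. If $0\le f\le1$, then*
$$\langle f\rangle_T^2\le e^{2\,\mathrm{Tr}(T-1)^2}\langle f\rangle_1 .$$

*Proof.* Let $\rho$ be the ratio of the two densities, and let $\lambda_j$ be the eigenvalues of $T$. Then $\langle f\rangle_T^2\le\langle f\rangle_1\langle\rho^2\rangle_1$ by Cauchy–Schwarz. A Gaussian integral gives $\langle\rho^2\rangle_1=\prod_j[1-(\lambda_j-1)^2]^{-1}$. Finally, $-\ln(1-u)\le2u$ for $0\le u\le1/4$. ∎

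Next we need a Wegner-type estimate [16]. We obtain it by averaging over the overall intensity in the cube.

**Lemma 3.** *For a cube with $M$ sites and any $\Gamma>0$,*
$$\mathbb P(\|G\|>\Gamma)\le3M^2(|W|\Gamma)^{-1/2}.$$

*Proof.* We may assume $v_0=(|W|\Gamma)^{-1/2}<1$. On the cube, $A$ has the law of $UX$, where $X$ is standard Gaussian in $\mathbb C^M$ and the rows of $U$ are unit vectors. Write $X=\sqrt s\,\omega$. Then $\omega$ is uniform on the unit sphere, and $s$ is independent of $\omega$ with density $s^{M-1}e^{-s}/(M-1)!\le1$.

The speckle potential is $Ws\,v(y)$ with $v=|U\omega|^2$. At each site,
$$\mathbb P(v(y)<v_0)=1-(1-v_0)^{M-1}\le Mv_0.$$
If $v\ge v_0$ everywhere, the min-max principle shows that each eigenvalue moves monotonically in $s$ with speed at least $|W|v_0$. It then lies within $1/\Gamma$ of $E$ for a set of $s$ of length at most $2/(\Gamma|W|v_0)=2v_0$. The total probability is at most $M^2v_0+2Mv_0$. ∎

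We now replace the field in a cube by finitely many modes. Call a finite-dimensional subspace $\mathcal M\subset L^2(\mu)$ *$h$-accurate* if $\mathrm{dist}(e_y,\mathcal M)\le e^{-10h}$ for all $|y|\le L$. Let $\Pi$ be the orthogonal projection onto $\mathcal M$, and let $\varphi_1,\dots,\varphi_N$ be an orthonormal basis.

For a centre $x$, the variables $X_j=Z(e_x\varphi_j)$ form a standard Gaussian vector $X$. The truncated field $B(x+y)=Z(e_x\Pi e_y)$ is linear in $X$. Define $\tilde G$ and $\tilde\tau$ by using $B$ in place of $A$, and let
$$F=\{\tilde\tau>3t/2\ \text{ or }\ \|\tilde G\|>2e^h\}.$$

**Lemma 4.** *Let $L\ge L_0$, $(\ln L)^2\le h\le L$, $1/L\le|W|\le e^h$ and $t\ge e^{-2h}$. Let $\mathcal M$ be $h$-accurate. There is an event $\mathcal E$ with $\mathbb P(\mathcal E)\le e^{-h}$ such that*
$$\{\tau_L(x)>2t\}\subset F\cup\mathcal E,\qquad \mathbb P(F)\le\mathbb P(\tau_L(x)>t)+e^{-h/3}.$$

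*Proof.* Let $\mathcal E$ be the event that $|A|>h$ or $|A-B|>e^{-9h}$ somewhere in the cube. Since $A-B$ is Gaussian with variance at most $e^{-20h}$,
$$\mathbb P(\mathcal E)\le(2L+1)^3\big[e^{-h^2}+\exp(-e^{2h})\big]\le e^{-h}.$$

Outside $\mathcal E$, the two potentials differ by at most $e^h(2h+1)e^{-9h}\le e^{-7h}$. If either $G$ or $\tilde G$ has norm at most $2e^h$, the resolvent identity gives $\|G-\tilde G\|\le8e^{-5h}$. Then $|\tau_L-\tilde\tau|\le48(2L+1)^2e^{-5h}\le t/2$. This proves the inclusion.

It also shows that, outside $\mathcal E$, the conditions $\tau_L\le t$ and $\|G\|\le e^h$ exclude $F$. By Lemma 3, $\mathbb P(\|G\|>e^h)\le3(2L+1)^6L^{1/2}e^{-h/2}$. Adding $\mathbb P(\mathcal E)$ gives the second claim. ∎

The finite-size criterion involves the constants
$$\gamma=\lceil(b+5)/\kappa\rceil,\qquad\alpha=\gamma+3,\qquad p=6\alpha^2+2 .$$

**Proposition 5.** *Suppose that $P_W(L,1/6)\le L^{-p}$ for one $L\ge L_0$ with $1/L\le|W|\le e^L$. Then*
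$$P_W\big(R,e^{-R/(4L)}\big)\le\exp\big(-\tfrac14R^{1/\alpha^2}\big)\qquad\text{for all }R\ge L^\alpha .$$

*Proof.* We first establish an induction step. Assume that $1/(2L)\le m\le1$ and
$$P_W\big(L,\tfrac12e^{-m(L+1)}\big)\le L^{-p}.\tag{5}$$
We claim that, with $m'=m(1-1/L)$,
$$P_W\big(R,\tfrac12e^{-m'(R+1)}\big)\le e^{-L/4}\qquad(L^\alpha\le R\le L^{\alpha^2}).\tag{6}$$
Put the centre of the large cube at $0$. Call a site $y\in\Lambda_R(0)$ *bad* if $\tau_L(y)>e^{-m(L+1)}$.

*Step 1: there are few separated bad sites.* Let $\mathcal M$ consist of the polynomials of degree at most $n=\lceil C_1L\rceil$. The Taylor remainder of $e^{ik\cdot y}$ is at most $|k\cdot y|^{n+1}/(n+1)!$. So for $C_1$ large, $\mathcal M$ is $L$-accurate, and $N\le CL^3$. Apply Lemma 4 with $h=L$ and $t=\frac12e^{-m(L+1)}$. By (5), each centre has $\mathbb P(F)\le2L^{-p}$.

Take $L$ centres at mutual distances greater than $L^\gamma$, with events $F_i$ and mode vectors $X^{(i)}$. The joint covariance $T$ of these vectors has identity diagonal blocks. By (M), all its other entries are at most $Cn^bL^{-\gamma\kappa}\le CL^{-5}$ in modulus. Hence
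$$\mathrm{Tr}(T-1)^2\le C(LN)^2L^{-10}\le1/4.$$

The $F_i$ involve disjoint sets of entries of $H_0$. We may therefore apply Lemma 2 to $f=\prod_i\mathbb P(F_i\,|\,X^{(i)})$, which gives
$$\mathbb P\Big(\bigcap_iF_i\Big)^2\le2\prod_i\mathbb P(F_i)\le2\,(2L^{-p})^L .$$
The large cube has at most $27L^{3\alpha^2}$ sites. Summing over the choices of centres, and adding the events $\mathcal E$, we find that $L$ such separated bad sites exist with probability at most
$$\sqrt2\,(27\sqrt2/L)^L+27L^{3\alpha^2}e^{-L}.$$

*Step 2: there are no strong resonances.* By Lemma 3, all cubes $\Lambda_r(0)$ with $0\le r\le R$ have $\|G\|\le e^L$, except with probability $3(R+1)(2R+1)^6L^{1/2}e^{-L/2}$. The exceptional events of Steps 1 and 2 have total probability at most $e^{-L/4}$. We exclude them from now on.

*Step 3: solutions decay.* Let $\psi$ solve $(H-E)\psi=0$ in $\Lambda_R(0)$ with boundary data of modulus at most $1$. Put
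$$u(r)=\max_{|y|\le r}|\psi(y)|,\qquad v(r)=\max_{|y|=r}|\psi(y)|.$$
Since $6(2R+1)^2e^L\le e^{2L}$, Eq. (2) and Step 2 give
$$u(r)\le e^{2L}v(r),\qquad u(R)\le e^{2L}.$$

Suppose no bad site has radius $|y|$ in $[r_1,r_2]\subset[0,R]$. We show that
$$u(r_1)\le e^{8L-m(r_2-r_1)}u(r_2).\tag{7}$$
Let $w=\lceil3L/m\rceil$, so that $m(w+L+1)\le4L+2$. If $r_2-r_1\le w+L+1$, then (7) follows from the monotonicity of $u$.

Otherwise start at a site of radius $r=r_1+w$. While the current radius lies in $[r_1,r_2-L-1]$, Eq. (2) bounds $|\psi|$ by $e^{-m(L+1)}$ times its value at some site at distance $L+1$. Move to that site and repeat. If this never stops, $\psi$ vanishes at the starting site. If it stops, we have travelled at least $w$ inwards or at least $r_2-L-1-r$ outwards, and the radius is at most $r_2$. Thus
$$u(r_1)\le e^{2L}v(r)\le e^{2L}\max\big\{e^{-mw}u(r_1),\ e^{-m(r_2-L-1-r)}u(r_2)\big\}.$$
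Because $e^{2L-mw}<1$, either $u(r_1)=0$ or the second term applies. This proves (7).

Choose a maximal family of bad sites at mutual distances greater than $L^\gamma$. By Step 1 it has fewer than $L$ members. So the radii of all bad sites lie in at most $L-1$ intervals, each containing at most $2L^\gamma+1$ integers. The remaining radii form at most $L$ intervals of total length at least $R-3L^{\gamma+1}$. Applying (7) on each of them gives
$$\tau_R(0)\le e^{8L^2+2L-m(R-3L^{\gamma+1})}\le\tfrac12e^{-m(R-4L^{\gamma+1})}\le\tfrac12e^{-m'(R+1)} .$$
We used $m\ge1/(2L)$, $\gamma\ge5$ and $R\ge L^{\gamma+3}$. This proves (6).

*Step 4: iteration.* The hypothesis of the proposition implies (5) with $m=1/(L+1)$, since $1/6<1/(2e)$. Also $e^{-L/4}\le L^{-\alpha p}$, so (6) reproduces (5) at scale $L^\alpha$ with rate $m'$.

We iterate along the scales $\lambda_j=L^{\alpha^j}$, $j\ge0$. The rates stay above $(L+1)^{-1}\prod_j(1-1/\lambda_j)\ge1/(4L)$. Every $R\ge L^\alpha$ lies in some interval $[\lambda_j^\alpha,\lambda_j^{\alpha^2}]$, and there $\lambda_j\ge R^{1/\alpha^2}$. Now (6) gives the result. ∎

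*Proof of the Theorem.* The conclusion of Proposition 5 implies (3) for all $q\ge1$ and $\beta\le\beta_0=\alpha^{-2}$, with $\ell=\max(L^\alpha,4^{\alpha^2})$. For sizes up to $\ell$, the right side of (3) exceeds $1$. For larger sizes $R$, we have $R/\ell\le R/(4L)$ and $(R/\ell)^\beta\le R^{\beta_0}/4$. Conversely, (3) implies the hypothesis of Proposition 5 for all large $L$. So $W$ is localized exactly when that hypothesis holds, and then $\xi_{q,\beta}<\infty$ as claimed in (i).

For large $|W|$, take $L=\lceil\ln|W|\rceil$. With probability at least $1-(2L+1)^3|W|^{-1/2}\ge1-L^{-p}$, we have $|A|^2\ge|W|^{-1/2}$ throughout the cube. Then $\|G\|\le2|W|^{-1/2}$ and $\tau_L\le1/6$. Hence $W$ is localized.

To prove (ii), let $\delta$ be small and set
$$L=\big\lfloor\delta^{-2/D}|\ln\delta|^{-6/D}\big\rfloor,\qquad h=(\ln L)^2,\qquad t=1/12 .$$
Since $W_c$ is not localized, Proposition 5 provides a centre $x$ at which $\mathbb P(\tau_L(x)>1/6)>L^{-p}$ for the amplitude $W_c$.

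This time we choose the modes economically. Let $\mathcal M$ consist of the functions that are polynomials of degree at most $n=\lceil10h\rceil$ on each cell in (C). If $k$ and $k_j$ lie in the same cell and $|y|\le L$, then $|(k-k_j)\cdot y|<2$. Expanding $e_y$ about $k_j$ leaves an error of at most $2^{n+1}/(n+1)!\le e^{-10h}$. So $\mathcal M$ is $h$-accurate, and
$$N\le CL^D(\ln L)^6\le C\delta^{-2}.\tag{8}$$

Let $F_W$ and $F_{W_c}$ be the events of Lemma 4 for the two amplitudes. That lemma gives $\mathbb P(F_{W_c})\ge L^{-p}-e^{-h}\ge L^{-p}/2$.

Since $B$ is linear in $X$, replacing $W$ by $W_c$ is the same as replacing $X$ by $(W_c/W)^{1/2}X$. Lemma 2 with $T=(W_c/W)\,1$, together with (8), yields
$$\mathbb P(F_{W_c})^2\le e^{2N\delta^2}\,\mathbb P(F_W)\le C\,\mathbb P(F_W).$$
Using Lemma 4 again, and noting that $e^{-h/3}$ is smaller than any power of $1/L$, we obtain
$$P_W(L,1/12)\ge cL^{-2p}.\tag{9}$$

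Let $\ell$ satisfy (3). If $\ell\ge L$, it obeys the bound (4). If $\ell<L$, then either $L^qe^{-L/\ell}>1/12$, or (3) and (9) give $cL^{-2p}\le L^q\exp[-(L/\ell)^\beta]$. In both cases $L/\ell\le C(\ln L)^{1/\beta}$, which proves (4).

Finally, if non-localized amplitudes accumulated at a localized $W\ne0$, then (4) would force $\xi_{q,\beta}(W)=\infty$ for all $q,\beta$. The localized set is therefore open. ∎

Thus any amplitude-driven MIT in ordinary 3D speckle has $\nu\ge1$, and $\nu\ge2/D>1$ for the apertures of Lemma 1(b) with $D<2$.

The bound extends to other control parameters under one further assumption. Let $E$ or $H_0$ depend on a parameter $\lambda$, such as the energy or the width of the box disorder. Suppose the non-localized set contains a Lipschitz curve $W_c(\lambda)$ through $(\lambda_c,W)$, with $W\ne0$. At this fixed $W$ we have $\delta\le C|\lambda-\lambda_c|$. The constants in (4) do not depend on $E$ or $H_0$, so (4) holds with $|\lambda-\lambda_c|$ in place of $\delta$. Under this assumption, the standard AM with an arbitrarily weak speckle added has $\nu\ge1$ for both the energy-driven and the disorder-driven MIT.

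The method has definite limits. For independent site energies the number of modes is the volume, and the same count returns only $2/3$. Equation (4) concerns decay with a polynomially bounded prefactor, as in FSS, and not an asymptotic rate with an uncontrolled prefactor. The existence of the MIT in speckle rests on numerics and experiment [9,10]. A recent preprint [19] claims delocalization for weak independent uniform disorder, but does not cover (1).

It is instructive to compare with the heuristic criterion of [7], taking $a=D$. It predicts that the correlations are irrelevant for $D>2/1.57\approx1.27$, so that these models share the exponent of the standard AM. Within that range our bound is $1$ for $D=2$ and $3/2$ for $D=4/3$. We neither prove nor use this universality. For $D=1$ the theorem gives $\nu\ge2$, so the standard value cannot describe an MIT in such a speckle.

In summary, the threshold $\nu=1$ debated in [1,2] is a rigorous lower bound for the 3D Anderson transition driven by monochromatic speckle, and it is strictly exceeded for thinner apertures. The exponent has yet to be determined in the cold-atom experiment [10]. For its lattice model (1), the values $2/3\le\nu<1$ allowed by the bound of [5] are now excluded.

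---

[1] P. Cain, M. L. Ndawana, R. A. Römer and M. Schreiber, arXiv:cond-mat/0106005.

[2] I. M. Suslov, arXiv:cond-mat/0105325.

[3] K. Slevin and T. Ohtsuki, arXiv:1307.4483 and arXiv:1805.11781.

[4] A. B. Harris, J. Phys. C **7**, 1671 (1974).

[5] J. T. Chayes, L. Chayes, D. S. Fisher and T. Spencer, Phys. Rev. Lett. **57**, 2999 (1986); Commun. Math. Phys. **120**, 501 (1989).

[6] B. Kramer, Phys. Rev. B **47**, 9888 (1993).

[7] A. Weinrib and B. I. Halperin, Phys. Rev. B **27**, 413 (1983).

[8] M. L. Ndawana, R. A. Römer and M. Schreiber, arXiv:cond-mat/0402018.

[9] D. Delande and G. Orso, Phys. Rev. Lett. **113**, 060601 (2014).

[10] X. Yu *et al.*, arXiv:2602.07654.

[11] S. Muirhead and F. Severo, arXiv:2206.10723, Proposition 1.6.

[12] H. Duminil-Copin, G. Kozma and V. Tassion, arXiv:1902.03207.

[13] O. M. Bucci and G. Franceschetti, IEEE Trans. Antennas Propag. **37**, 918 (1989).

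[14] J. Fröhlich and T. Spencer, Commun. Math. Phys. **88**, 151 (1983).

[15] H. von Dreifus and A. Klein, Commun. Math. Phys. **124**, 285 (1989); **140**, 133 (1991).

[16] F. Wegner, Z. Phys. B **44**, 9 (1981).

[17] P. Borwein and T. Erdélyi, *Polynomials and Polynomial Inequalities* (Springer, 1995), Sec. 5.1.

[18] E. M. Stein, *Harmonic Analysis* (Princeton University Press, 1993), Ch. VIII, Sec. 1.

[19] OpenAI, *Absolutely Continuous Spectrum for Weak-Disorder Anderson Models in Dimensions at Least Three*, preprint (2026), github.com/openai/math.
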